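\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Wegner's conjecture holds for all even powers of planar graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wegner conjectured in 1977 that the largest chromatic number of the $k$th power of a planar graph of maximum degree at most $\Delta$ equals the largest order of such a graph of diameter at most $k$. We prove this for all even $k$ and all $\Delta\ge\Delta_0$, where $\Delta_0$ does not depend on $k$. The same exact bound holds on every fixed surface.
\end{abstract}

\section{Introduction}

Let $n_k(\Delta)$ be the largest number of vertices in a planar graph of maximum degree at most $\Delta$ and diameter at most $k$. The $k$th power of such a graph is complete. Wegner \cite{w} conjectured that, for $\Delta\ge3$, no planar graph needs more colors than these do: $\chi(G^k)\le n_k(\Delta)$ for every planar graph $G$ of maximum degree at most $\Delta$ (see also \cite[Conjecture 1.1]{lw}). We settle all even powers when $\Delta$ is large. More precisely, there is an absolute constant $\Delta_0$ such that
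\[
\chi(G^{2d})\ \le\ \left\lfloor \frac{3\Delta}{2}\cdot\frac{(\Delta-1)^d-1}{\Delta-2}\right\rfloor+1\ =\ n_{2d}(\Delta)
\]
for all $\Delta\ge\Delta_0$ and all $d\ge1$.

The case $k=1$ of the conjecture is the Four Color Theorem. The case $k=2$ has a large literature, surveyed in \cite{c}. Thomassen \cite{t} proved it for $\Delta=3$, and so did Hartke, Jahanbekam and Thomas \cite{hjt} with the help of a computer. Havet, van den Heuvel, McDiarmid and Reed \cite{hhmr} proved it asymptotically, Amini, Esperet and van den Heuvel \cite{aeh} generalized their result, and Lu and Wang \cite{lw} recently proved it for large $\Delta$.

We know of no earlier proof of any case with $k\ge3$. Agnarsson and Halld\'orsson \cite{ah} showed that $\chi(G^k)\le c_k\Delta^{\lfloor k/2\rfloor}$, where $c_k$ depends on $k$; see also \cite{kyy}. The above value of $n_{2d}(\Delta)$ was found by Hell and Seyffarth \cite{hs} for $d=1$, and by Tishchenko \cite{ti} when $\Delta$ exceeds a linear function of $d$. Our proof does not use these results, and it applies also when $\Delta$ is fixed and $d$ is arbitrarily large. We do not compute $\Delta_0$, and the conjecture remains open for small $\Delta$ and for odd $k\ge3$.

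As in \cite{hhmr} and \cite{lw}, the problem is reduced to coloring the edges of a multigraph. For squares, this reduction inspects the neighborhoods of vertices of small degree and contracts edges. For higher powers we work instead with balls and shortest paths. The main new tool is Lemma \ref{exposed}. It says that, among the vertices whose distance to a set is $d$ and is attained at two members of the set, all but a few are shielded from the remaining members. Its bound has no factor depending on $d$.

\section{Terminology and notation}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. The \emph{underlying graph} of a multigraph has one edge for each adjacent pair. The \emph{$k$th power} $G^k$ has vertex set $V(G)$, and two distinct vertices are adjacent in it if their distance in $G$ is at most $k$. A \emph{geodesic} is a shortest path in $G$, possibly of length $0$. Distances and geodesics always refer to $G$ itself, even when we speak of a walk in a subgraph of $G$.

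We fix a surface of Euler genus $g$, and \emph{embedded} means drawn on this surface without crossings. The constants implicit in $O(\cdot)$ depend only on $g$. Two parallel edges form an \emph{empty digon} if they bound an open disc containing no vertex. We use three standard facts.

\medskip
\noindent\emph{Euler's formula.} An embedded multigraph with $n\ge3$ vertices and no empty digon has at most $3(n+g)$ edges. Hence every embedded graph with $n$ vertices has at most $3(g+1)n$ edges.

\medskip
\noindent\emph{The separator theorem} \cite{lt,ast}. For every $\theta>0$ there is an $s=s(g,\theta)$ such that every embedded graph with $n$ vertices has a set of at most $\theta n$ vertices whose deletion leaves components with at most $s$ vertices each.

\medskip
\noindent\emph{Edmonds' theorem} \cite{e}. A nonnegative weighting of the edges of a graph is a convex combination of matchings if the weights at each vertex sum to at most $1$, and the weights inside each vertex set $S$ of odd size sum to at most $(|S|-1)/2$.

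\section{Coloring the edges of an embedded multigraph}

Two vertices are adjacent in $G^{2d}$ precisely when some ball of radius $d$ contains both. Suppose that these balls have at most $M$ vertices, and that each vertex lies in just two of the balls that matter. Then the vertices can be regarded as the edges of a multigraph of maximum degree at most $M$, and about $3M/2$ colors suffice by Shannon's theorem. We shall see that almost all vertices of a minimal counterexample behave in this way. The others are colored first, and they forbid some colors at the vertices of the multigraph.

Proposition \ref{edge} deals with these forbidden colors. In substance it is the combination of Lemmas 3.3 and 3.4 and Theorem 3.5 in \cite{lw}, which build on the cut inequality and the edge weights of \cite{hhmr}. Those lemmas are phrased for squares of planar graphs, so we give a proof. It uses separators in place of Kahn's theorem on list edge-coloring.

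\begin{proposition}\label{edge}
There is a $\delta_0=\delta_0(g)>0$ with the following property. Let $M\ge1/\delta_0$ and $K\ge 3M/2-1$ be integers. Let $\Gamma$ be a multigraph with nonempty vertex set $V$ whose underlying graph can be embedded. Let $f$ be a nonnegative function on $V$ such that
\[
M/2\le \deg(v)+f(v)\le M\quad\mbox{for all }v\in V,\qquad \sum_{v\in V}f(v)\le\delta_0M|V| .
\]
Then at least one of the following holds.

$(i)$: Some three vertices span at least $4M/3$ edges.

$(ii)$: Some set $R\subseteq V$ spans at least one edge and has the following property. For $v\in R$, let $f_R(v)$ be $f(v)$ plus the number of edges from $v$ to $V\setminus R$. If at most $f_R(v)$ of the colors $1,\dots,K$ are forbidden at each $v\in R$, then $\Gamma[R]$ has a proper edge-coloring with colors $1,\dots,K$ in which no edge gets a color forbidden at one of its ends.
\end{proposition}

\emph{Proof of Proposition \ref{edge}.} We begin with an inequality for triangles. There is a $b_0>0$ such that the following holds for $0<b\le b_0$. Let $\mu_i,\varphi_i\ge0$ for $i=1,2,3$, and put $\bar\mu=\sum\mu_i$ and $\bar\varphi=\sum\varphi_i$. Suppose that $\bar\mu\le4/3$, that $\bar\mu+\bar\varphi\le3/2+3b$, and that
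\[
\varphi_i+\mu_j+\mu_l\le1,\qquad \mu_i+\varphi_j+\varphi_l\le1+2b
\]
whenever $\{i,j,l\}=\{1,2,3\}$. Then
\begin{equation}\label{tri}
\sum_{i=1}^3\frac{\mu_i}{3/2-\bar\varphi+\varphi_i}\le1-b .
\end{equation}
Indeed, the denominators are at least $1/2-2b$. So if no $b_0$ exists, compactness gives numbers which satisfy the hypotheses with $b=0$ and for which the sum is at least $1$. The $i$th denominator is then at least $\bar\mu+\varphi_i$. It follows that $\bar\mu>0$, that $\bar\mu+\bar\varphi=3/2$, and that $\mu_i\varphi_i=0$ for all $i$. As $\bar\mu\le 4/3$, we may assume that $\varphi_1>0$, and hence $\mu_1=0$. If $\mu_2,\mu_3>0$, then $\bar\mu+\bar\varphi=\varphi_1+\mu_2+\mu_3\le1$. If only $\mu_2$, say, is positive, then $\bar\mu+\bar\varphi=\mu_2+\varphi_1+\varphi_3\le1$. Both are contradictions.

Now assume that $(i)$ fails. Put $n=|V|$ and $\gamma=\min\{1/100,b_0/2\}$. Choose $D_0$ such that $\gamma\sum_{j\le D_0}1/j>6(g+1)$, and let $s=s(g,\gamma/D_0)$. We take $\delta_0\le\gamma/D_0$.

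Let $N_j$ be the number of vertices with at least $j$ distinct neighbors. Since $\sum_{j\ge1} N_j\le6(g+1)n$, there is a $D\le D_0$ with $N_D\le\gamma n/D$. Put $b=2\gamma/D$, so that $b\le\min\{1/50,b_0\}$. Delete these $N_D$ vertices, and also a set given by the separator theorem. The remaining set $R_0$ has more than $3n/4$ vertices. Each deleted vertex has degree at most $M$, and so
\[
\sum_{v\in R_0}f_{R_0}(v)\le3\gamma Mn/D<2bM|R_0| .
\]
Let $R$ be a minimal subset of $R_0$ with $\sum_{v\in R}f_R(v)<2bM|R|$. By minimality, $\Gamma[R]$ is connected, and hence $|R|\le s$. Also $|R|\ge2$, because $f_{\{v\}}(v)\ge M/2$ for every $v$. We show that $R$ satisfies $(ii)$.

Put $\varphi(v)=f_R(v)/M$ and $\varphi(Z)=\sum_{v\in Z}\varphi(v)$. Let $\mu(Z)$ and $\mu(Z,Z')$ denote the numbers of edges inside $Z$ and between $Z$ and $Z'$, divided by $M$. Then
\begin{equation}\label{load}
\varphi(v)+\mu(v,R\setminus\{v\})\le1\qquad\mbox{for }v\in R.
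\end{equation}
For $Z\subseteq R$, comparing $R$ with $R\setminus Z$ gives $\varphi(Z)\le\mu(Z,R\setminus Z)+2b|Z|$. By (\ref{load}), $\mu(Z,R\setminus Z)\le|Z|-\varphi(Z)-2\mu(Z)$. Therefore
\begin{equation}\label{cut}
\varphi(Z)+\mu(Z)\le(1/2+b)|Z|.
\end{equation}
In particular $\varphi(v)\le1/2+b$. For adjacent $u,v\in R$, define
\[
\ell(uv)=3/2-\varphi(u)-\varphi(v)\ge1/3,\qquad w(uv)=\mu(u,v)/\ell(uv).
\]
We check that $w/(1-b)$ satisfies the conditions of Edmonds' theorem in the underlying graph of $\Gamma[R]$.

Consider first a vertex $v\in R$, and put $a=1-\varphi(v)$. Let $Z$ be the set of neighbors $u\in R$ of $v$ with $\varphi(u)\ge1/2-9b$. As $|Z|<D$, inequality (\ref{cut}) for $Z\cup\{v\}$ gives $\mu(v,Z)\le a-1/2+10bD\le a-1/4$. We have $\ell(uv)\ge a-b$ for $u\in Z$, and $\ell(uv)\ge a+9b$ for the other neighbors. By (\ref{load}), the total weight at $v$ is at most
\[
\frac{a-1/4}{a-b}+\frac{1/4}{a+9b}=1+\frac{b}{a-b}\left(1-\frac{5}{2(a+9b)}\right)\le1-b,
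\]
where we used $a+9b\le5/4$.

For a set of three vertices, the required bound is (\ref{tri}). Its hypotheses follow from (\ref{load}), (\ref{cut}) and the failure of $(i)$.

Consider finally a set $S\subseteq R$ with $|S|\ge5$. If $0\le\varphi\le0.55$ and $0\le t\le1-\varphi$, then
\[
t\le\tfrac34(t+2\varphi)(\tfrac32-2\varphi).
\]
(The inequality is linear in $t$ and holds for $t=0$. For $t=1-\varphi$ it says that $1+5\varphi-12\varphi^2\ge0$.) By this, the convexity of $1/x$, and (\ref{cut}), the total weight inside $S$ is at most
\[
\frac12\sum_{v\in S}\frac{\mu(v,S\setminus\{v\})}{3/2-2\varphi(v)}\le\frac34\bigl(\mu(S)+\varphi(S)\bigr)\le0.39|S|\le(1-b)\frac{|S|-1}{2}.
\]

Thus $w/(1-b)$ is a convex combination of matchings. So is the constant weighting $1/s^2$, and hence so is $w+b/s^2$. Let $\lambda_N$ be the coefficient of the matching $N$ in this last combination. There are at most $2^{s^2}$ matchings.

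Now let the forbidden colors be given. Divide the $K$ colors into at most $2^s$ classes according to the set of vertices at which they are forbidden. From each class $T$ we allot $\lfloor\lambda_N|T|\rfloor$ colors to each matching $N$, using no color twice. For adjacent $u,v$, at least $\ell(uv)M-1$ colors are forbidden at neither vertex. The number of these which are allotted to matchings containing $uv$ is at least
\[
\Bigl(w(uv)+\frac b{s^2}\Bigr)(\ell(uv)M-1)-2^{s+s^2}\ge\mu(u,v)M+\frac{bM}{3s^2}-1-2^{s+s^2}.
\]
Since $b\ge2\gamma/D_0$ and $M\ge 1/\delta_0$, this is at least $\mu(u,v)M$ if $\delta_0$ is small enough. So the edges between $u$ and $v$ can be given distinct colors among these. The resulting edge-coloring is proper, and Proposition \ref{edge} follows.

\section{Coloring the even powers of an embedded graph}

In this section $G$ is an embedded graph and $d\ge1$. The \emph{ball} $B(v)$ is the set of vertices at distance at most $d$ from $v$. Let $\beta_r$ be the largest number of vertices at distance at most $r$ from a vertex of $G$, and put
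\[
m=\sum_{j=1}^{d}(2j+1)\beta_{d-j}.
\]

\begin{theorem}\label{t1}
There is a $\delta>0$, depending only on $g$, with the following property. Let $M$ be an integer such that

$(c_1)$: $\beta_d\le M$, and

$(c_2)$: $m\le\delta M$.

\noindent Then $\chi(G^{2d})\le\lfloor(3M-1)/2\rfloor$.
\end{theorem}

Condition $(c_2)$ cannot be omitted. The triangular prism with one edge outside its triangles subdivided has seven vertices and diameter $2$; it is the extremal example in \cite{t}. Attach $t$ leaves to each of its vertices. The fourth power of the resulting graph is complete and has $7t+7$ vertices, whereas $\beta_2\le4t+7$.

Note that $m\ge3\beta_{d-1}\ge3$. So $M$ is large whenever $m/M$ is small. The proof of Theorem \ref{t1} needs three lemmas. The first uses the random sampling method of Clarkson and Shor \cite{cs}.

\begin{lemma}\label{pairs}
Let $S\subseteq V(G)$ and $t\ge2$. The number of pairs of vertices of $S$ which lie in a common ball $B(z)$ with $|B(z)\cap S|\le t$ is $O(t|S|)$.
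\end{lemma}

\emph{Proof of Lemma \ref{pairs}.} Let $S'\subseteq S$. Assign each vertex of a component meeting $S'$ to a nearest vertex of $S'$, breaking ties by a fixed linear order. If $p$ is assigned to $x$, then so is every vertex on a geodesic from $p$ to $x$. So the vertices assigned to $x$ form a connected \emph{cell}.

Suppose that $B(z)\cap S'=\{x,y\}$. Every vertex on a geodesic from $z$ to $x$ or to $y$ is assigned to a vertex of $B(z)$, that is, to $x$ or $y$. Hence the cells of $x$ and $y$ are adjacent. Contracting the cells shows that at most $3(g+1)|S'|$ pairs have the form $B(z)\cap S'$.

Now put each vertex of $S$ in $S'$ independently with probability $1/t$. A pair counted in the lemma has the form $B(z)\cap S'$ with probability at least $t^{-2}(1-1/t)^{t-2}\ge1/(3t^2)$. The expected size of $S'$ is $|S|/t$, so there are at most $9(g+1)t|S|$ such pairs. This proves Lemma \ref{pairs}.

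\medskip

Let $W\subseteq A\subseteq V(G)$. We call a vertex $x$ \emph{exposed} (with respect to $W$ and $A$) if $\dist(x,W)=d$ and there are distinct $u,v\in W$ at distance $d$ from $x$ such that $G-u-v$ contains a walk from $x$ to $A$ which is a concatenation of at most nine geodesics.

\begin{lemma}\label{exposed}
The number of exposed vertices is $O(m|A|)$.
\end{lemma}

\emph{Proof of Lemma \ref{exposed}.} We may assume that some vertex is exposed, so that $|A|\ge3$. For each exposed $x$, fix vertices $u_x,v_x$ and a walk $Q_x$ as in the definition. Fix also geodesics from $x$ to $u_x$ and to $v_x$, and let $P_x$ be their union with $u_x,v_x$ deleted. Then $P_x$ is connected, and each of its vertices $p$ satisfies
\begin{equation}\label{level}
\dist(x,p)+\dist(p,W)=d,\qquad \dist(x,p)\le d-1 .
\end{equation}
Thus $P_x$ meets $A$ for at most $m|A|$ vertices $x$. We discard these, and let $X$ be the set of remaining exposed vertices.

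Define a digraph on $X$ by drawing an arc from $x$ to $y\ne x$ if

\medskip
$(a)$: $P_y$ meets $P_x$, or

$(b)$: $\{u_y,v_y\}=\{u_x,v_x\}$ and $P_y$ meets $Q_x$.
\medskip

\noindent We show that every $x$ has outdegree at most $19m$.

If $p$ lies in $P_x$ and $P_y$, then $\dist(y,p)=\dist(x,p)$ by (\ref{level}). So $y$ is within distance $d-1$ of the penultimate vertex of one of the two geodesics fixed for $x$. Hence $(a)$ accounts for at most $2\beta_{d-1}\le m$ arcs.

For $(b)$, let $Q$ be one of the geodesics forming $Q_x$, and let $u\in\{u_x,v_x\}$. Suppose that the geodesic fixed from $y$ to $u$ meets $Q$ in $p$, and put $j=\dist(p,u)$. Then $1\le j\le d$ and $\dist(y,p)=d-j$. Two vertices at distance $j$ from $u$ are at distance at most $2j$ from each other. As $Q$ is a geodesic, it contains at most $2j+1$ of them. So the choice of $Q$ and $u$ accounts for at most $\sum_j(2j+1)\beta_{d-j}=m$ arcs, and there are at most $18$ choices.

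It follows that the digraph has an independent set $I$ with $|I|\ge|X|/(38m+1)$. For each $x\in I$, choose a path from $u_x$ to $v_x$ in the union of the two geodesics fixed for $x$. The interiors of these paths are disjoint from each other and from $A$. We regard them as the edges of an embedded multigraph $\Lambda$ with vertex set $A$.

We claim that no edge $e$ of $\Lambda$ forms empty digons with two other edges $e',e''$. Suppose it does, and let $D',D''$ be the corresponding open discs. Either $e''$ runs through $D'$, or $e'$ runs through $D''$, or the discs are disjoint and lie on the two sides of $e$. In each case the interior of one of the three edges lies in an open set $\Omega$ which contains no vertex of $A$ and whose boundary is contained in the other two edges. Let $x\in I$ correspond to the former edge. The connected subgraph $P_x\cup Q_x$ meets $\Omega$. It avoids the other two edges, because $I$ is independent and $Q_x$ avoids $u_x,v_x$. So it lies in $\Omega$. This is impossible, as $Q_x$ ends in $A$.

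Thus we can destroy all empty digons by deleting at most half of the edges of $\Lambda$. By Euler's formula, $|I|\le6(|A|+g)$. This proves Lemma \ref{exposed}.

\begin{lemma}\label{incidence}
For each $0<\varepsilon\le1$ there is a constant $C(\varepsilon)$, depending only on $\varepsilon$ and $g$, such that the following hold whenever $\beta_d\le M$ and $m/M$ is sufficiently small in terms of $\varepsilon$ and $g$.

$(i)$: For each vertex $v$, at most $2/\varepsilon$ vertices $z\ne v$ satisfy $|B(z)\cap B(v)|\ge\varepsilon M$.

$(ii)$: For all $W,Y\subseteq V(G)$,
\[
\sum_{v\in W}|B(v)\cap Y|\le\varepsilon M|W|+C(\varepsilon)|Y| .
\]
\end{lemma}

\emph{Proof of Lemma \ref{incidence}.} Let $T$ be a set of three vertices. A vertex in all three balls centered in $T$ is either within distance $d-1$ of $T$, or exposed with respect to $T$ and $T$. By Lemma \ref{exposed}, the three balls have $O(m)$ vertices in common. If $(i)$ failed, then inclusion-exclusion for $\lfloor2/\varepsilon\rfloor+1$ of the sets $B(z)\cap B(v)$ would give $M\ge2M-O(m/\varepsilon^2)$. This is false when $m/M$ is small.

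For $(ii)$, let $W'$ be the set of $v\in W$ with $|B(v)\cap Y|>\varepsilon M$. It suffices to show that $M|W'|\le C(\varepsilon)|Y|$. For $v\in W'$, the set $B(v)\cap Y$ contains at least $\varepsilon^2M^2/4$ pairs. Discard those which lie in a ball $B(z)$ with $|B(z)\cap B(v)|\le\eta M$. By Lemma \ref{pairs} with $S=B(v)$, we can choose $0<\eta\le1$, depending only on $\varepsilon$ and $g$, so that at least $\varepsilon^2M^2/8$ pairs remain.

By $(i)$, a remaining pair lies in $B(z)$ for at most $1+2/\eta$ vertices $z$. By Lemma \ref{pairs} with $S=Y$ and $t=M$, only $O(M|Y|)$ pairs of $Y$ lie in a ball at all. Hence
\[
|W'|\,\varepsilon^2M^2/8\le(1+2/\eta)\,O(M|Y|),
\]
which proves Lemma \ref{incidence}.

\medskip

\emph{Proof of Theorem \ref{t1}.} Put $K=\lfloor(3M-1)/2\rfloor$, so that $K\ge3M/2-1$. We choose $\varepsilon>0$ small in terms of $g$, and then $\delta$ small in terms of $\varepsilon$ and $g$.

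In order to save the last color we prove a stronger statement. Call distinct vertices $u,v$ of $G$ \emph{partners} if $|B(u)\cap B(v)|\ge M/3$. By Lemma \ref{incidence}$(i)$, every vertex has at most six partners. For $U\subseteq V(G)$, call a vertex $v$ of $G$ \emph{$U$-thin} if $|B(v)\cap U|\le M/3$. Let $H(U)$ be obtained from $G^{2d}[U]$ by adding an \emph{extra edge} between distinct $x,y\in U$ whenever $x$ has a $U$-thin partner $v$ with $y\in B(v)$. If $U'\subseteq U$, then every $U$-thin vertex is $U'$-thin, and so $H(U')$ contains every edge of $H(U)$ with both ends in $U'$.

We show that $H(U)$ is $K$-colorable for every $U$. The case $U=V(G)$ gives the theorem. Let $U$ be a minimal counterexample and write $H=H(U)$. Then $H$ has minimum degree at least $K$. Put
\[
W=\{v\in V(G): |B(v)\cap U|\ge\varepsilon M\}.
\]
The \emph{centers} of a vertex $x$ are the vertices $v\in W$ with $x\in B(v)$.

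\medskip
{\bf Claim 1}: $|W|\le C_1|U|/M$, where $C_1$ depends only on $\varepsilon$ and $g$. Moreover, $O(\varepsilon|U|)$ vertices of $U$ have at most one center.
\medskip

By Lemma \ref{incidence}$(ii)$, $\varepsilon M|W|\le\varepsilon M|W|/2+C(\varepsilon/2)|U|$. This gives the first statement.

For the second, we count the edges of $H$ whose ends have no common center. The ends of an edge of $G^{2d}$ lie in a common ball, so Lemma \ref{pairs} shows that $O(\varepsilon M|U|)$ of these edges belong to $G^{2d}$. Let $V_0$ be the set of partners of vertices in $U$, so that $|V_0|\le6|U|$. The number of extra edges is at most
\[
6\sum_{v\in V_0}|B(v)\cap U|\le36\varepsilon M|U|+6C(\varepsilon)|U|,
\]
which is also $O(\varepsilon M|U|)$, as $M$ is large. A vertex with at most one center is incident with at least $K-(M-1)\ge M/2$ of the edges we have counted. Claim 1 follows.

\medskip

A \emph{link} is a walk which is a concatenation of at most three geodesics.

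\medskip
{\bf Claim 2}: Let $xy$ be an edge of $H$, and let $p,q$ be vertices at distance at least $d$ from $x$. Then $G-p-q$ contains a link from $x$ to $y$, unless one of the following holds for some $r\in\{p,q\}$.

$(a)$: $\dist(x,r)+\dist(r,y)\le2d$.

$(b)$: $\dist(r,y)\le d-1$.

$(c)$: $r$ is $U$-thin, one of $x,y$ is a partner of $r$, and the other lies in $B(r)$.
\medskip

If $\dist(x,y)\le2d$, then a geodesic from $x$ to $y$ avoids $p,q$ unless $(a)$ holds. So let $xy$ be an extra edge. Write $\{x,y\}=\{x',y'\}$, where $x'$ has a $U$-thin partner $v$ with $y'\in B(v)$. If $v\in\{p,q\}$, then $(c)$ holds.

Otherwise, as $M/3>2\beta_{d-1}$, we can choose $z\in B(x')\cap B(v)$ at distance at least $d$ from $p$ and $q$. Follow geodesics from $x'$ to $z$, from $z$ to $v$, and from $v$ to $y'$. Each has length at most $d$. If this link contains $r\in\{p,q\}$, then $r=x'$ or $\dist(r,y')\le d-1$. Since $\dist(x,r)\ge d$, this implies $(b)$. Claim 2 follows.

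\medskip

For $y\in U\setminus W$, let $L(y)$ be the set of vertices of $U$ which are joined to $y$ by a link in $G-W$. Among the vertices $y$ with $|L(y)|\ge M/2$, choose a maximal set $W_1$ for which the sets $L(y)$ are pairwise disjoint. Put $A=W\cup W_1$. By Claim 1,
\begin{equation}\label{anchors}
|A|\le(C_1+2)|U|/M .
\end{equation}

\medskip
{\bf Claim 3}: If $p,q\in W$ and $y\in U\setminus(B(p)\cup B(q))$, then $G-p-q$ contains a walk from $y$ to $A$ consisting of at most two links.
\medskip

Apply Claim 2 to the edges of $H$ at $y$, with $y$ in the role of $x$. A neighbor for which $(a)$ or $(b)$ holds is within distance $d-1$ of $p$ or $q$. A neighbor for which $(c)$ holds lies in $B(r)\cap U$, where $r\in\{p,q\}$ is $U$-thin. So at least $K-2\beta_{d-1}-2M/3\ge M/2$ vertices of $U$ are joined to $y$ by links in $G-p-q$.

If one of these links meets $W$, then an initial segment of it is the required walk. Otherwise $|L(y)|\ge M/2$. By the maximality of $W_1$, the set $L(y)$ then meets $L(a)$ for some $a\in W_1$, and two links in $G-W$ lead from $y$ to $a$. Claim 3 follows.

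\medskip

Call $x\in U$ \emph{regular} if $\dist(x,W)=d$, $x$ has at least two centers, and $x$ is not exposed with respect to $W$ and $A$. A regular vertex has exactly two centers, since a geodesic to a third one would expose it.

\medskip
{\bf Claim 4}: If $x$ is regular with centers $p,q$, then every neighbor of $x$ in $H$ lies in $B(p)\cup B(q)$.
\medskip

Let $y$ be a neighbor outside these balls. There is no link from $x$ to $y$ in $G-p-q$, for by Claim 3 it could be continued to a walk exposing $x$. In Claim 2, neither $(a)$ nor $(b)$ can hold. So $(c)$ holds, and $y$ is a partner of a $U$-thin vertex in $\{p,q\}$. There are at most twelve such vertices $y$. If there is one, then $p$ or $q$ is $U$-thin, and $x$ has degree at most $M+M/3+12<K$ in $H$. This is impossible, and Claim 4 follows.

\medskip

Let $V$ be the set of centers of regular vertices. Let $\Gamma$ be the multigraph on $V$ whose edges are the regular vertices, each joining its two centers. Let $f(v)$ be the number of vertices in $B(v)\cap U$ which are not regular. Thus $\deg_\Gamma(v)+f(v)=|B(v)\cap U|$.

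\medskip
{\bf Claim 5}: $\Gamma$ and $f$ satisfy the hypotheses of Proposition \ref{edge}.
\medskip

By Claim 4 and the minimum degree of $H$, every $v\in V$ satisfies
\[
M\ge|B(v)\cap U|\ge K+2-M\ge M/2 .
\]

For each adjacent pair of $\Gamma$, choose one regular vertex with these centers, and geodesics from it to both centers. The geodesics meet $W$ only in their ends. Suppose that those chosen for $x$ and $y$ have a common vertex outside $W$. Walk from $x$ to that vertex, then to $y$, and then to a center of $y$ which is not a center of $x$. This exposes $x$, a contradiction. So $G$ contains a subdivision of the underlying graph of $\Gamma$, and this graph can be embedded.

Let $Y$ be the set of vertices of $U$ which have at least two centers but are not regular. Each of them is exposed or within distance $d-1$ of $W$. By Lemma \ref{exposed} and (\ref{anchors}),
\[
|Y|=O(m|A|)=O\bigl(\delta(C_1+2)|U|\bigr).
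\]
Together with Claim 1 and the choice of $\varepsilon$ and $\delta$, this shows that at least half of the vertices of $U$ are regular. Hence $V\neq\emptyset$ and $|U|\le2|E(\Gamma)|\le M|V|$. Finally, Claim 1 and Lemma \ref{incidence}$(ii)$ give
\[
\sum_{v\in V}f(v)\le O(\varepsilon|U|)+\varepsilon M|V|+C(\varepsilon)|Y|=O(\varepsilon M|V|),
\]
because $\delta$ is small in terms of $\varepsilon$. For small $\varepsilon$ this is at most $\delta_0M|V|$, and Claim 5 follows.

\medskip

We now consider the two outcomes of Proposition \ref{edge}.

\medskip
{\bf Case $1$: Some set $R$ satisfies $(ii)$.}
\medskip

Let $X$ be the nonempty set of regular vertices with both centers in $R$. By minimality, $H(U\setminus X)$ has a $K$-coloring. At each $v\in R$, forbid the colors used on $B(v)\cap(U\setminus X)$, a set of $f_R(v)$ vertices. The edge-coloring given by $(ii)$ assigns colors to the vertices of $X$. By Claim 4, we obtain a proper $K$-coloring of $H$, a contradiction.

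\medskip
{\bf Case $2$: Three vertices $u_1,u_2,u_3$ span at least $4M/3$ edges of $\Gamma$.}
\medskip

The count and the parity argument below are those used for squares in \cite[Section 5]{lw}. The extra edges take the place of the modifications of $G$ made there.

Let $X$ be the set of regular vertices forming these edges, and let $X_i=X\setminus B(u_i)$. The sets $X_1,X_2,X_3$ partition $X$. Since $|X_i|\ge|X|-M\ge M/3$, any two of $u_1,u_2,u_3$ are partners. Put $U'=U\setminus X$ and $F_i=B(u_i)\cap U'$. Then
\begin{equation}\label{three}
2|X|+|F_1|+|F_2|+|F_3|=\sum_{i=1}^3|B(u_i)\cap U|\le3M .
\end{equation}
Hence $|F_1|+|F_2|+|F_3|\le M/3$, and each $u_i$ is $U'$-thin.

Take a $K$-coloring of $H(U')$. Let $S_i$ be the set of colors used on $F_i$, and let $h$ be the number of colors which lie in at least two of $S_1,S_2,S_3$. We claim that
\begin{equation}\label{enough}
|X|+h\le K .
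\end{equation}
By (\ref{three}), $2|X|+2h\le3M$. So (\ref{enough}) can fail only if equality holds here. In that case all three balls are contained in $U$, and every color in $S_1\cup S_2\cup S_3$ lies in exactly two of these sets. As $u_i$ is not regular, we have $u_i\in F_i$.

Join two of $u_1,u_2,u_3$ if their distance is at most $d$. The resulting graph has three vertices, so one of them, say $u_1$, has even degree. If the degree is $2$, then the color of $u_1$ lies in all of $S_1,S_2,S_3$. If the degree is $0$, then $u_1\notin F_2\cup F_3$, and in $H(U')$ extra edges join $u_1$ to every vertex of $F_2\cup F_3$. Its color then lies in $S_1$ only. Both alternatives are impossible, which proves (\ref{enough}).

For $\{i,j,l\}=\{1,2,3\}$, give each vertex of $X_i$ the list $\{1,\dots,K\}\setminus(S_j\cup S_l)$. Each list has at least $K-M/3\ge M$ colors. A subset of $X$ which misses some $X_i$ lies in $B(u_i)$, and so has at most $M$ vertices. For a subset which meets all of $X_1,X_2,X_3$, the union of the lists has $K-h\ge|X|$ colors. By Hall's theorem, the vertices of $X$ can be given distinct colors from their lists. By Claim 4, we again obtain a proper $K$-coloring of $H$. So no counterexample exists, and Theorem \ref{t1} is proved.

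\section{Wegner's conjecture}

Put $t_0=0$ and $t_j=1+(\Delta-1)t_{j-1}$, so that $t_j=((\Delta-1)^j-1)/(\Delta-2)$.

\begin{theorem}\label{t2}
For every surface there is a $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and all $d\ge1$. If $G$ can be embedded in the surface and has maximum degree at most $\Delta$, then
\[
\chi(G^{2d})\le\lfloor3\Delta t_d/2\rfloor+1 .
\]
Some planar graph of maximum degree at most $\Delta$ and diameter at most $2d$ has exactly this many vertices. Consequently, the bound is best possible and equals $n_{2d}(\Delta)$.
\end{theorem}

\emph{Proof of Theorem \ref{t2}.} Put $M_j=1+\Delta t_j$ and $M=M_d$. Then $\beta_j\le M_j$ and $M_j=(\Delta-1)M_{j-1}+2$. So for $\Delta\ge10$ we have
\[
m\le M\sum_{j\ge1}\frac{2j+1}{(\Delta-1)^j}\le\frac{4M}{\Delta-1}.
\]
Hence Theorem \ref{t1} applies as soon as $\Delta\ge\max\{10,1+4/\delta\}$, whatever the value of $d$. Since $\lfloor(3M-1)/2\rfloor=\lfloor3\Delta t_d/2\rfloor+1$, this proves the upper bound.

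Graphs of the required order are known from \cite{ti}. For completeness we describe a construction which works for all $\Delta\ge3$ and $d\ge1$. A \emph{piece} is a plane graph of maximum degree at most $\Delta$ with two \emph{terminals} of degree at most $1$ on its outer face. Its other vertices are \emph{inner}. To place a piece between two vertices means to identify its terminals with them. We define three kinds of pieces.

\medskip
$P_j$ $(j\ge0)$ has $t_j$ inner vertices, each within distance $j$ of both terminals.

$Q_j$ $(j\ge1)$ has $t_j-1$ inner vertices, each within distance $j$ of both terminals, and the terminals are within distance $j$ of each other.

$R_{a,b}$ $(a\ge b\ge0)$ has $t_a+t_b$ inner vertices. For either ordering of the terminals, each inner vertex is within distance $a$ of the first or within distance $b$ of the second.
\medskip

Let $P_0$ consist of the terminals only, and let $P_1$ be a path of length $2$. For $j\ge2$, obtain $P_j$ by giving each terminal a new neighbor, and placing one $Q_{j-1}$ and $\Delta-2$ copies of $P_{j-1}$ between the two new vertices. Let $R_{a,0}=P_a$. For $b\ge1$, obtain $R_{a,b}$ by giving each terminal a new neighbor, and placing $\Delta-1$ copies of $R_{a-1,b-1}$ between the two new vertices.

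To obtain $Q_j$, start with a path $c_0c_1\dots c_j$ between the terminals. For $1\le i<j/2$, place $\Delta-2$ copies of $R_{j-i,i}$ between $c_i$ and $c_{j-i}$. These pairs are nested, so the graph stays planar. If $j$ is even, join $c_{j/2}$ to the roots of $\Delta-2$ complete $(\Delta-1)$-ary trees with $t_{j/2}$ vertices each. The number of inner vertices is $\sum_{i=1}^{j-1}(1+(\Delta-2)t_i)=t_j-1$. The recursion terminates, because $R_{j-i,i}$ is built from copies of $P_{j-2i}$. The stated distance properties follow by induction.

For $q,j\ge1$, let $T(q,j)$ consist of three \emph{corners} with $q$ pieces between each two of them. For two of the three pairs of corners, one of these pieces is $Q_j$. All other pieces are copies of $P_j$. Then $T(q,j)$ has $3qt_j+1$ vertices, and each of them is within distance $j$ of at least two corners. It can be drawn in the plane with the corners on a common face.

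If $\Delta=2q$, we take $T(q,d)$. If $\Delta=2q+1$, we draw $T(q,d-1)$ in a face of $T(q,d)$ incident with all three corners, and join corresponding corners by edges. (For $d=1$ we use instead a single vertex joined to the three corners.) This adds $3qt_{d-1}+1=(3t_d-1)/2$ vertices. In both cases we have a planar graph of maximum degree at most $\Delta$ with $\lfloor3\Delta t_d/2\rfloor+1$ vertices. Any two of them are within distance $d$ of a common corner of $T(q,d)$, so the diameter is at most $2d$. This proves Theorem \ref{t2}.

\end{document}
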